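# Uniqueness and location of the optimal range of the interaction in a bosonic Josephson junction

Claude

*Autonomous unpublished manuscript*

## Abstract

Simulations of a bosonic Josephson junction with a soft-core interaction indicate that the interaction acts most strongly when its range $D$ is about half the distance $l$ between the wells. We develop an analytical theory of this optimum. For every symmetric double well, with its exact orbitals, and for every repulsion with a single length scale, we prove that the effective coupling has exactly one maximum $D_*$. With several length scales there can be arbitrarily many. The optimum is not proportional to $l$: for the interaction and the harmonic wells used in the simulations, $D_*\simeq15^{1/9}l^{1/3}$ at large separation. For deep wells we then derive the survival probability, the fragmentation and the position variance from the full many-body Schrödinger equation, with an error bound uniform in the particle number. Below a critical interaction strength, the period, the collapse time, the fragmentation plateau and the growth rates of depletion and variance are all extremal at $D_*$. Above it, self trapping occupies exactly one interval of ranges, inside which the collapse is slowest at $D_*$.

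## 1. Introduction

A Bose-Einstein condensate in a double well, known as a bosonic Josephson junction (BJJ), lets one watch interacting particles tunnel collectively [1]. Mean-field theory accounts for its density oscillations and self trapping [2,3]. The collapse of the oscillations [2] and the accompanying fragmentation [4] are many-body effects, for which semiclassical formulas exist in the two-mode model [5,6]. Rigorous two-mode reductions are available for the mean-field dynamics [7] and for the many-body ground state [8].

Rydberg dressing produces soft-core interactions of adjustable range [9]. Haldar and Alon [10] studied numerically how this range affects a BJJ. For one trap, one interaction shape and five ranges, they found that the observables take their extreme values at $D=l/2$, and they expected the shape to be qualitatively unimportant. Later simulations treated an asymmetric trap [11] and finite-core power laws in a box [12]. In two-mode models the relevant coupling is known to be the difference between the on-site and inter-well interaction integrals [13,14]. For kernels of fixed integral, Wang et al. [13] found numerically that it decreases with the range. To our knowledge, it has remained open whether the optimum is unique, whether it is common to all observables, and what determines its position.

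Here we answer these questions. Our main result, Theorem 1, gives uniqueness for all symmetric double wells, including that of Ref. [10], without any approximation of the orbitals. It rests on the fact that the product of the two lowest eigenfunctions is log-concave on a half-line. Theorem 2 locates the optimum and replaces $l/2$ by a cube-root law. Theorem 3 and its corollaries carry these results over to the many-body dynamics in deep wells. They also describe the many-body behaviour of range-induced self trapping, which Ref. [10] left open.

Section 2 defines the system. Section 3 presents the results and Section 4 concludes. The many-body estimates and the limit of distant wells are treated in the Appendices.

## 2. Theoretical framework

We consider $N\ge2$ bosons on the line, evolving by $i\partial_t\Psi=\hat H\Psi$ with

$$
\hat H=\sum_{j}\hat h(x_j)+\lambda_0\sum_{i<j}w\!\left(\frac{|x_i-x_j|}{D}\right),\qquad \hat h=-\tfrac12\partial_x^2+V. \tag{1}
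$$

The range $D$ is varied at fixed $\Lambda=\lambda_0(N-1)>0$.

A *symmetric double well* is an even $C^1$ potential with $V'\le0$ on $(0,l/2)$, $V'\ge0$ on $(l/2,\infty)$, $V\to\infty$ at infinity, and $V'$ polynomially bounded. Its eigenfunctions and their derivatives decay exponentially. An example, for $l>1$, is

$$
V(x)=\begin{cases}\frac12(|x|-l/2)^2,&|x|\ge\frac12,\\[2pt] \frac18(l-1)(l-4x^2),&|x|\le\frac12.\end{cases} \tag{2}
$$

For $l=4$ this is the trap of Ref. [10].

The shape $w$ is continuous, nonincreasing, $C^1$ on $(0,\infty)$, and satisfies $w(0)=1$ and $w(\infty)=0$. Thus $\kappa(v)=-e^vw'(e^v)$ is a probability density on $\mathbb R$. We call $w$ *single-scale* if $\kappa$ is nondecreasing up to some $v_0$ and nonincreasing afterwards. In words, distance times force has a single hump. This holds for Gaussians, for exponentials, and for

$$
w_{\alpha\beta}(r)=(1+r^\alpha)^{-\beta/\alpha},\qquad \alpha,\beta>0. \tag{3}
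$$

In all these cases $\kappa$ is even log-concave. Reference [10] uses $(\alpha,\beta)=(6,3)$, and van der Waals dressing corresponds to $(6,6)$.

Let $E_0<E_1<E_2$ be the lowest levels of $\hat h$, and put $\Delta E=E_1-E_0$ and $G=E_2-E_0$. The ground state $\phi_0$ is even, the first excited state $\phi_1$ is odd, and we take both positive for $x>0$. Set $\phi_{L,R}=(\phi_0\mp\phi_1)/\sqrt2$ and $q=\phi_0\phi_1$. The effective coupling is

$$
U(D)=\iint\phi_L^2(x)\,w\!\left(\tfrac{|x-y|}D\right)\big[\phi_L^2(y)-\phi_R^2(y)\big]dx\,dy
=2\iint q(x)\,w\!\left(\tfrac{|x-y|}D\right)q(y)\,dx\,dy .
$$

Let $\mu=2\int_0^\infty q=\langle\phi_0,|\phi_1|\rangle\le1$, and let $\xi,\xi'$ be independent random positions with density $2q/\mu$ on $(0,\infty)$. Since $q$ is odd,

$$
U(D)=\mu^2\,\mathbb E\left[w\!\left(\tfrac{|\xi-\xi'|}D\right)-w\!\left(\tfrac{\xi+\xi'}D\right)\right]=\int\kappa(v)F(De^v)\,dv, \tag{4}
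$$

where

$$
F(r)=\mu^2\,\mathbb P\big(|\xi-\xi'|<r<\xi+\xi'\big).
$$

Let $\varrho(t)$ be the one-body density matrix, normalized to one. We study three observables:

- the survival probability $p_L$, the weight of $\varrho$ on $x<0$;
- the depletion or fragmentation $f$, one minus the largest eigenvalue of $\varrho$;
- the variance $\Delta^2_{\hat X}$ of $\hat X=\sum_jx_j$.

We use two classical facts. Marginals, and hence convolutions, of log-concave functions are log-concave (Prékopa's theorem [15]). Also, a variable $Y\ge0$ with log-concave density satisfies $(\mathbb EY^m)^{1/m}\le C_{m,\alpha}(\mathbb EY^\alpha)^{1/\alpha}$ for $m\ge\alpha>0$, with a constant independent of the density [16].

## 3. Results

We begin with the dependence of the coupling on the range.

**Theorem 1.** *In every symmetric double well, $0<U\le1$, $U(D)\to0$ as $D\to0$ and as $D\to\infty$, and $U(D)/D$ is nonincreasing. Moreover:*

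*(a) If $w$ is single-scale, there is a unique $D_*$ such that $U'>0$ for $D<D_*$ and $U'<0$ for $D>D_*$.*

*(b) If $\kappa$ is log-concave, then $\ln U$ is concave in $\ln D$.*

*(c) For every $m$ there is a decreasing $w$ for which $U$ has at least $m$ local maxima.*

The proof needs two lemmas. Ground states are known to be log-concave for convex potentials [17] and for single wells [18]. In a double well $\phi_0$ has two peaks and is log-convex near the origin. The product $q$ behaves better.

**Lemma 1.** *$(\ln q)''<0$ on $(0,\infty)$.*

*Proof.* For $j=0,1$ we have $\phi_j^2(\ln\phi_j)''=2(V-E_j)\phi_j^2-\phi_j'^2$. The right side has derivative $2V'\phi_j^2$ and vanishes at infinity. Put $\chi=\phi_1/\phi_0$, so that $\phi_1^2=q\chi$ and $\phi_0^2=q/\chi$. Integrating and adding the two cases gives

$$
(\ln q)''(x)=-\frac2{q(x)}\int_x^\infty V'(y)q(y)\,m_x(y)\,dy,\qquad m_x(y)=\frac{\chi(y)}{\chi(x)}+\frac{\chi(x)}{\chi(y)}. \tag{5}
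$$

The Wronskian identity reads $\phi_0^2(x)\chi'(x)=2\Delta E\int_x^\infty q>0$. Hence $\chi$ increases, and so does $m_x(y)$ for $y\ge x$.

Next let $I(x)=\int_x^\infty V'q$. From $[\hat h,[\hat h,x]]=V'$ we obtain

$$
I(0)=\Delta E^2\int_0^\infty xq\,dx>0 .
$$

On $(0,l/2)$ the function $I$ is nondecreasing. For $x\ge l/2$ it is positive, because $V'\ge0$ there and $V$ is unbounded. So $I>0$ on $[0,\infty)$.

Finally put $c=\max(x,l/2)$. Then $V'(y)[m_x(y)-m_x(c)]\ge0$ for all $y\ge x$. The integral in (5) is therefore at least $m_x(c)I(x)>0$. ∎

**Lemma 2.** *The positive function $\mathcal F(u)=F(e^u)$ is log-concave, $F'$ has at most one zero, and $F(r)/r$ is nonincreasing.*

*Proof.* Let $q_+=\max(q,0)$ and $\psi(a,b)=q_+(\frac{b+a}2)\,q_+(\frac{b-a}2)$. By Lemma 1, $\psi$ is log-concave on the plane. It is even in $a$, hence nonincreasing for $a\ge0$. Since $e^v$ is convex, $\psi(e^v,b)$ is log-concave in $(v,b)$. In the variables $e^v=|x-y|$ and $b=x+y$,

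$$
\mathcal F(u)=4\iint e^v\,\psi(e^v,b)\,\mathbf 1[v<u,\ e^u<b]\,dv\,db .
$$

The constraints define a convex set in $(u,v,b)$, so Prékopa's theorem gives the first claim.

Differentiating $F(r)/\mu^2=\mathbb P(|\xi-\xi'|<r)-\mathbb P(\xi+\xi'<r)$ yields

$$
\frac{F'(r)}{4q(r)}=2\int_0^\infty q(x)\frac{q(r+x)}{q(r)}dx-\int_0^rq(x)\frac{q(r-x)}{q(r)}dx .
$$

By Lemma 1 the first integral is nonincreasing in $r$ and the second is strictly increasing. This proves the second claim.

Lastly, $F'(0)=8\int_0^\infty q^2$ is finite and positive. The concave function $\ln\mathcal F(u)-u$ thus has a finite limit at $-\infty$ and must be nonincreasing. ∎

*Proof of Theorem 1.* We have $0<F\le1$ and $F(0)=F(\infty)=0$. The opening assertions then follow from (4), dominated convergence and Lemma 2. Part (b) follows from Prékopa's theorem.

For (a) we need a strict form of Ibragimov's result that convolution with a log-concave function preserves unimodality [19]. For $0<c<\kappa(v_0)$, write $\{\kappa>c\}=(v_-(c),v_+(c))$. This interval contains $v_0$. Decomposing $\kappa$ into these level sets gives

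$$
\frac{1}{\mathcal F(u+v_0)}\frac{d}{du}U(e^u)=\int_0^{\kappa(v_0)}\left[\frac{\mathcal F(u+v_+)}{\mathcal F(u+v_0)}-\frac{\mathcal F(u+v_-)}{\mathcal F(u+v_0)}\right]dc. \tag{6}
$$

By log-concavity the first ratio is nonincreasing in $u$ and the second is nondecreasing. So (6) is nonincreasing. It takes both signs, since $U$ is positive and vanishes at both ends.

Suppose (6) vanishes on an open interval, and let $u$ lie in it. For almost every $c$, both ratios are then constant near $u$. Hence $(\ln\mathcal F)'$ takes the same value at $u+v_-$, $u+v_0$ and $u+v_+$. By concavity, $\ln\mathcal F$ is affine on $[u+v_-,u+v_+]$, with a slope independent of $c$. This slope is nonzero by Lemma 2, and (6) has its sign. This contradiction proves (a).

For (c), take a single-scale $w$ and replace it by $m^{-1}\sum_{j=1}^mw(r/b^j)$. The coupling becomes $m^{-1}\sum_jU(b^jD)$. It is at least $U(D_*)/m$ at each $D=D_*b^{-j}$, whereas at $D=D_*b^{-j\pm1/2}$ it tends to zero as $b\to\infty$. ∎

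The independence of the shape anticipated in Ref. [10] therefore holds for single-scale interactions and can fail for others. The monotonicity of $U/D$ proves the trend seen in Ref. [13], where $\lambda_0\propto1/D$.

We now locate the optimum. Write $U_*=U(D_*)$. For the shapes (3), define the separation and the width of the wells by

$$
\bar l=\mathbb E(\xi+\xi'),\qquad \sigma=(\mathbb E|\xi-\xi'|^\alpha)^{1/\alpha}.
$$

**Theorem 2.** *Let $w=w_{\alpha\beta}$, $D_0=(\sigma^\alpha\bar l^{\,\beta})^{1/(\alpha+\beta)}$ and $\delta=(\sigma/\bar l)^{\alpha\beta/(\alpha+\beta)}$. Along any sequence of symmetric double wells with $\sigma/\bar l\to0$,*

$$
\frac{D_*}{D_0}\to1,\qquad U_*=\mu^2\left[1-\left(1+\tfrac\beta\alpha\right)\delta+o(\delta)\right].
$$

*Proof.* Note that $\delta=(\sigma/D_0)^\alpha=(D_0/\bar l)^\beta$. Take $D=cD_0$, with $c$ in a compact subset of $(0,\infty)$.

By Lemma 1, $|\xi-\xi'|$ has a log-concave density, so $\mathbb E|\xi-\xi'|^m\le C_m\sigma^m$ for $m\ge\alpha$. Since $w(r)=1-\frac\beta\alpha r^\alpha+O(r^{2\alpha})$ for all $r\ge0$, the first average in (4) is $1-\frac\beta\alpha c^{-\alpha}\delta+O(\delta^2)$.

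For large $m$, Jensen's inequality gives $\mathbb E|\xi+\xi'-\bar l|^m\le2^mC_m\sigma^m$. Thus $|\xi+\xi'-\bar l|\le\sqrt{\sigma\bar l}$ except with probability $O((\sigma/\bar l)^{m/2})=o(\delta)$. As $w(r)\sim r^{-\beta}$ at infinity, the second average is $c^\beta\delta+o(\delta)$. Hence

$$
U(cD_0)=\mu^2\left[1-\left(\tfrac\beta\alpha c^{-\alpha}+c^\beta\right)\delta+o(\delta)\right]. \tag{7}
$$

The coefficient in parentheses has a strict minimum at $c=1$. For fixed $c_1<1<c_2$, the value $U(D_0)$ therefore eventually exceeds both $U(c_1D_0)$ and $U(c_2D_0)$. Theorem 1 then places $D_*$ between $c_1D_0$ and $c_2D_0$. The formula for $U_*$ follows from (7). ∎

For the traps (2) with $l\to\infty$, Appendix B shows that $\bar l=l+o(1)$, that $1-\mu$ is exponentially small, and that the moments of $\xi-\xi'$ become those of a standard Gaussian. For $(\alpha,\beta)=(6,3)$ this gives $\sigma^6\to15$ and

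$$
D_*=15^{1/9}\,l^{1/3}\,[1+o(1)],\qquad U_*=1-\tfrac32\,15^{1/3}l^{-2}+o(l^{-2}). \tag{8}
$$

In particular $D_*/l\to0$. At $l=4$ the leading term is $2.14$, which happens to lie close to $l/2$.

We turn to the dynamics. Introduce the scaled time and coupling

$$
\tau=\Delta E\,t,\qquad k=\frac{\Lambda U(D)}{2\Delta E}.
$$

The two-mode mean-field trajectory starting in the left well is [2,3]

$$
\mathbf s(\tau)=(s_1,s_2,s_3)=(-k\,\mathrm{sn}^2\tau,\ \mathrm{sn}\,\tau\,\mathrm{dn}\,\tau,\ \mathrm{cn}\,\tau), \tag{9}
$$

with Jacobi functions of modulus $k$. It is self trapped when $k>1$. Let $\mathsf K(p)$ and $\mathsf E(p)$ be the complete elliptic integrals of modulus $p$, and put

$$
J(p)=\frac{\mathsf E}{(1-p^2)\mathsf K}=1+p\,\frac{d\ln\mathsf K}{dp},\qquad S(p)=\frac{\mathsf K-\mathsf E}{p^2\mathsf K}.
$$

The frequency $\omega$ of (9) and a dephasing coefficient $\Gamma$ are given by

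$$
\begin{aligned}
\omega&=\frac{\pi}{2\mathsf K(k)},&\Gamma&=kJ(k)&&(k<1),\\
\omega&=\frac{\pi k}{\mathsf K(1/k)},&\Gamma&=k\,[J(1/k)-1]&&(k>1).
\end{aligned} \tag{10}
$$

For a function $A$ of $\mathbf s$ and a standard Gaussian variable $Z$, define

$$
[A]_\tau=\mathbb E\,A\big(\mathbf s(\tau+\Gamma\tau Z/\sqrt N)\big).
$$

The depth of the wells and the quality of the initial state enter through the single number

$$
\eta=\frac{\Delta E+\Lambda+\mathrm{Tr}[(\hat h-E_0)\varrho(0)]}{G}+1-\langle\phi_L|\varrho(0)|\phi_L\rangle .
$$

**Theorem 3.** *Fix $g>1$. Suppose $\Lambda\le g\,\Delta E$, $|k-1|\ge1/g$ and $\eta\le1$. Then, for all $N$ and $\tau\ge0$, the solution of the many-body Schrödinger equation satisfies*

$$
p_L=\tfrac12\big(1+[s_3]_\tau\big)+O(\mathcal E),\qquad f=\tfrac12\big(1-|[\mathbf s]_\tau|\big)+O(\mathcal E),
$$

*where*

$$
\mathcal E=\frac{1+\tau}{N}+(1+\tau)^2\sqrt\eta .
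$$

*If $x^2\le L^2[1+(\hat h-E_0)/G]$ as quadratic forms, then, with $x_{01}=\langle\phi_0|x|\phi_1\rangle$,*

$$
N^{-2}\Delta^2_{\hat X}=x_{01}^2\big([s_3^2]_\tau-[s_3]_\tau^2\big)+O(L^2\mathcal E).
$$

*The constants depend only on $g$.*

The proof is in Appendix A. For the traps (2), with the initial state prepared as in Ref. [10], Appendix B gives $L=O(l)$ and $\eta=O(e^{-cl^2})$ for some $c>0$, uniformly in $N$ and $D$. The theorem covers the whole collapse when $1\ll N\ll\eta^{-1/2}$, which allows exponentially large $N$.

Consider first the growth of depletion and variance, for $1\le\tau\le\sqrt N$. We expand the Gaussian average in $\Gamma^2\tau^2/N$ and use $|\mathbf s|=1$, $|\dot{\mathbf s}|^2=1-s_1^2$ and $\dot s_3=-s_2$. With $\varepsilon=\tau^{-1}+\tau^2/N+N\sqrt\eta$, the result is

$$
Nf=\tfrac14\Gamma^2\tau^2(1-s_1^2)+O(\tau^2\varepsilon),\qquad \tfrac1N\Delta^2_{\hat X}=x_{01}^2\Gamma^2\tau^2s_2^2+O(L^2\tau^2\varepsilon). \tag{11}
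$$

The maxima in successive cycles thus grow quadratically, with coefficients proportional to $\Gamma^2$ and $\Gamma^2\max s_2^2$.

At longer times the oscillations collapse. The $j$th harmonic of $[A]_\tau$ carries the factor $\exp(-j^2t^2/t_{\rm col}^2)$, where

$$
t_{\rm col}=\frac{\sqrt{2N}}{\Delta E\,\omega\Gamma}.
$$

For $t\gg t_{\rm col}$ only the average over the orbit remains. For $k<1$ the plateau values are

$$
p_L=\tfrac12,\qquad f_{\rm col}=\tfrac12[1-kS(k)],\qquad \tfrac1N\Delta^2_{\hat X}=Nx_{01}^2[1-S(k)]. \tag{12}
$$

At small $k$ this reduces to $f_{\rm col}\simeq\frac12-\frac k4$, the result of Ref. [4]. For $k>1$ the plateau values are

$$
p_L=\frac12+\frac{\pi}{4\mathsf K(1/k)},\qquad f_{\rm col}=\frac12-\frac12\sqrt{\frac{S(1/k)^2}{k^2}+\frac{\pi^2}{4\mathsf K(1/k)^2}} . \tag{13}
$$

**Corollary 1.** *Let $w$ be single-scale and put $\Lambda_c=2\Delta E/U_*$. The leading terms in Theorem 3 have the following properties.*

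*(a) Each $D<D_*$ has exactly one partner $D'>D_*$ with the same $k$, and hence the same dynamics.*

*(b) If $\Lambda<\Lambda_c$, the period and the two growth coefficients increase strictly for $D<D_*$ and decrease strictly for $D>D_*$. The collapse time, $f_{\rm col}$ and the variance plateau do the opposite.*

*(c) If $\Lambda>\Lambda_c$, self trapping occurs in exactly one interval $(D_-,D_+)$, which contains $D_*$. Within it, the plateau of $p_L$ and the collapse time have their unique maxima at $D_*$. The coefficient $t_{\rm col}/\sqrt N$ tends to zero at both edges.*

*Proof.* We have $k=(\Lambda/\Lambda_c)\,U(D)/U_*$. Theorem 1 gives (a) and the interval in (c). It remains to prove monotonicity in $k$.

The functions $S$ and $J-1$ are the averages of $\sin^2\vartheta$ and of $p^2\sin^2\vartheta/(1-p^2\sin^2\vartheta)$ with weight $(1-p^2\sin^2\vartheta)^{-1/2}$ on $(0,\pi/2)$. Raising $p$ multiplies the weight by an increasing function of $\vartheta$. So $S$ and $J$ increase strictly, and $J>1$.

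For $k<1$ this settles $\Gamma$ and (12), and the period $4\mathsf K(k)$ also increases. The coefficient $\Gamma^2\max s_2^2$ equals $k^2(1-k^2)J^2$ for $k^2\le\frac12$ and $J^2/4$ for $k^2\ge\frac12$, so it increases too. For the collapse time, the standard derivatives of $\mathsf K$ and $\mathsf E$, together with $J>1$, give

$$
\frac{d\ln(\omega\Gamma)}{d\ln k}=1+\left(1-\frac{\mathsf E}{\mathsf K}\right)\left(\frac2{1-k^2}-\frac{\mathsf K}{\mathsf E}\right)>1 .
$$

For $k>1$ put $p=1/k$. The plateau of $p_L$ in (13) increases with $k$, and

$$
\omega\Gamma=\frac{\pi}{(1-p^2)\mathsf K^2}\int_0^{\pi/2}\frac{\cos^2\vartheta\,d\vartheta}{\sqrt{1-p^2\sin^2\vartheta}} .
$$

The integral increases with $p$. The product $\sqrt{1-p^2}\,\mathsf K$ decreases to zero, as its integrand shows. Hence $\omega\Gamma$ decreases with $k$. By this formula and (10), it diverges as $k\to1$ from either side. ∎

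The optimal range thus changes its role at $\Lambda_c$. Below this strength it gives the fastest collapse. Above it, it gives the longest-lived oscillations in the self-trapping interval.

The cube-root law also holds for an exact many-body observable, with all error terms included. Let $M(D)$ be the largest value of the exact depletion $f$ up to the scaled time $\tau$.

**Corollary 2.** *Take the traps (2), the shape $w_{63}$, and the initial state of Appendix B. Let $\Lambda=k_*\Lambda_c$ with fixed $k_*\in(0,1)$. Let $l\to\infty$ with $\tau/l^2\to\infty$, $l^2\tau^2/N\to0$ and $N\le e^{l}$. Then every range with $M(D)\ge M(D_*)$, and in particular every maximizer of $M$, satisfies $D=15^{1/9}l^{1/3}[1+o(1)]$.*

*Proof.* Since $U_*\to1$ and $k\le k_*$, Theorem 3 holds with one $g$ for all $D$, and $\varepsilon=o(l^{-2})$. The component $s_1$ returns to zero within every period, and the period is at most $4\mathsf K(k_*)$. So (11) gives $4NM(D)/\tau^2=\Gamma(k)^2+o(l^{-2})$, uniformly in $D$.

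Because $J$ increases, $\Gamma(k)\le\Gamma(k_*)U(D)/U_*$. Thus $M(D)\ge M(D_*)$ forces $U(D)\ge U_*-o(l^{-2})$. By (7) and Theorem 1, this requires $D/D_0\to1$. ∎

We close by comparing with Ref. [10], where $l=4$ and $\Delta E\approx0.0474$. Extrapolating (8) to this trap gives $U_*\approx0.77$ and $\Lambda_c\approx0.12$. This is consistent with the full oscillations reported there at $\Lambda=0.1$ and with the self trapping at intermediate ranges at $\Lambda=0.2$. The reported trends of the depletion, variance, collapse time and fragmentation plateau agree with Corollary 1(b).

One trend differs. Reference [10] describes the frequency as largest near $l/2$, whereas we find that the period is largest at the optimum, as expected on the approach to self trapping.

This comparison is only a consistency check. Theorem 1 applies to $l=4$ exactly, but (8) is asymptotic, and $\eta$ is too large there for Theorem 3 to certify the simulations.

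## 4. Conclusions

The effective coupling of a BJJ has a unique optimal range in every symmetric double well and for every single-scale repulsion. For well-separated wells and the shapes (3), this range is a weighted geometric mean of their width and their separation. The weights are fixed by the core and the tail of the interaction. In deep wells the same range governs the oscillations, their collapse, the fragmentation and the position variance, independently of $N$ and $\Lambda$.

Our dynamical bound excludes the threshold $k=1$ and the revivals at $\tau$ of order $N$. Uniqueness in asymmetric traps, where Ref. [11] finds different behaviour in the two wells, remains open.

## Appendix A. The many-body dynamics and its error bound

We prove Theorem 3. We may assume that $N$ exceeds a constant depending on $g$, since the estimates on bounded observables are otherwise trivial.

We work with $kN/(N-1)$ in place of $k$ and keep the same symbol. Undoing this change alters $[A]_\tau$ by $O((1+\tau)/N)$, because the orbit, $\omega$ and $\Gamma$ are smooth in $k$ away from $k=1$.

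**Separation of the Hamiltonian.** Let $P$ project on the span of $\phi_L,\phi_R$, and let $Q=1-P$. Let $\hat\sigma_a$ be the Pauli matrices in this basis, extended by zero. Define

$$
\hat{\mathbf s}=\frac1N\sum_j\hat{\boldsymbol\sigma}^{(j)},\qquad \hat\nu=\frac1N\sum_jQ_j .
$$

Then $[\hat s_a,\hat s_b]=\frac{2i}N\epsilon_{abc}\hat s_c$ and $[\hat\nu,\hat{\mathbf s}]=0$. On bosonic states $\hat{\mathbf s}^2=(1-\hat\nu)(1-\hat\nu+2/N)$.

The interaction energy per particle lies in $[0,\Lambda/2]$. Conservation of energy therefore gives, at all times,

$$
\langle\hat\nu\rangle\le G^{-1}\,\mathrm{Tr}[(\hat h-E_0)\varrho]\le\eta,\qquad \|(\hat{\mathbf s}^2-1)\Psi\|\le2\sqrt\eta+2/N. \tag{A.1}
$$

The even function $|\phi_1|$ has energy $E_1$, so $E_1\ge\mu^2E_0+(1-\mu^2)E_2$. Thus $1-\mu^2\le\eta$. The Cauchy-Schwarz inequality then gives

$$
\|\phi_L\phi_R\|_1=\tfrac12\|\phi_0^2-\phi_1^2\|_1\le\sqrt{1-\mu^2}\le\sqrt\eta .
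$$

The density operator at $x$, projected by $P$, is $\frac12(\phi_0^2+\phi_1^2)P+\phi_L\phi_R\,\hat\sigma_1-q\,\hat\sigma_3$. In the projected interaction, terms with a single factor $q$ vanish by parity. Hence, for a constant $c_0\in[0,1]$,

$$
w\!\left(\tfrac{|x_1-x_2|}D\right)=c_0+\tfrac U2\,\hat\sigma_3^{(1)}\hat\sigma_3^{(2)}+b_{12},\qquad \|b_{12}\|\le2,\quad\|P_1P_2b_{12}P_1P_2\|\le3\sqrt\eta .
$$

It follows that

$$
\frac{\hat H}{\Delta E}=\frac N2\hat e+\hat R,\qquad \hat e=k\hat s_3^2-\hat s_1,\qquad \hat R=\hat R_0+\frac{\Lambda}{\Delta E(N-1)}\sum_{i<j}b_{ij}.
$$

Here $\hat R_0$ is a linear combination of $1$, $\hat\nu$ and $\sum_jQ_j\hat h_jQ_j$, so it commutes with $\hat{\mathbf s}$.

Let $\mathcal B$ be the set of bosonic vectors with $\|\Phi\|\le1$ and $\langle\Phi,\hat\nu\Phi\rangle\le\eta$. It contains $\Psi(t)$ and is preserved by contractions in the algebra generated by $\hat{\mathbf s}$. For $Y$ in this algebra put

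$$
|Y|_R=\sup_{\Phi,\Phi'\in\mathcal B}|\langle\Phi,[\hat R,Y]\Phi'\rangle| .
$$

By permutation symmetry, $[\hat R,\hat s_a]$ may be replaced here by $\frac{\Lambda}{2\Delta E}[b_{12},\hat\sigma_a^{(1)}+\hat\sigma_a^{(2)}]$. Also $\|(1-P_1P_2)\Phi\|^2\le2\eta$ on $\mathcal B$. This gives the first of the bounds

$$
|\hat s_a|_R\le C\sqrt\eta,\qquad |YY'|_R\le|Y|_R\|Y'\|+\|Y\|\,|Y'|_R,\qquad |e^{iY}|_R\le|Y|_R . \tag{A.2}
$$

The second is the Leibniz rule. The third holds for Hermitian $Y$ by Duhamel's formula.

**Functions of the spin.** For $A(\mathbf s)=\int\tilde A(\mathbf v)e^{i\mathbf v\cdot\mathbf s}d^3v$ define $\hat A=\int\tilde A(\mathbf v)e^{i\mathbf v\cdot\hat{\mathbf s}}d^3v$. This is the Weyl calculus [20]. Since $\|\mathbf v\cdot\hat{\mathbf s}\|\le|\mathbf v|$, the operator $\hat A$ depends only on the values of $A$ near the unit ball. With a fixed cutoff it is therefore defined for all smooth $A$, and on polynomials it gives symmetric ordering.

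The inequality $\|e^{i\mathbf v\cdot\hat{\mathbf s}}e^{i\mathbf v'\cdot\hat{\mathbf s}}-e^{i(\mathbf v+\mathbf v')\cdot\hat{\mathbf s}}\|\le|\mathbf v||\mathbf v'|/N$ gives the first of the relations

$$
\hat A\hat B=\widehat{AB}+O(N^{-1}),\qquad \tfrac{iN}2[\hat e,\hat A]=\widehat{\mathcal LA}+O(N^{-1}),\qquad |\hat A|_R=O(\sqrt\eta). \tag{A.3}
$$

Here $e=ks_3^2-s_1$ and $\mathcal L=(\nabla e\times\mathbf s)\cdot\nabla$. The second relation follows from the first, because $\frac{iN}2[\hat s_a,\cdot\,]$ generates an exact rotation of the function $A$. The third follows from (A.2). The constants involve finitely many derivatives of $A$ and $B$.

**The initial state.** Let $\hat s_\pm=\hat s_1\pm i\hat s_2$ and

$$
\hat y=\hat e-k=k(\hat s_3^2-1)-\tfrac12(\hat s_++\hat s_-).
$$

In terms of occupation numbers, $\hat s_-\hat s_+\le4\hat n_R/N$ and $0\le1-\hat s_3\le2(1-\hat n_L/N)$. The initial state $\Psi_0$ therefore obeys $\|\hat s_+\Psi_0\|\le2\sqrt\eta$ and $\|(\hat s_3-1)\Psi_0\|\le2\sqrt\eta$. With $[\hat s_+,\hat s_-]=4\hat s_3/N$, this gives $\langle\hat y^2\rangle_0\le C(\eta+1/N)$. Since $\hat y$ commutes with $\hat e$, (A.2) yields

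$$
\langle\hat y^2\rangle_\tau\le C\big[N^{-1}+(1+\tau)\sqrt\eta\big]. \tag{A.4}
$$

Put $\Psi_u=e^{-iu\hat y}\Psi_0$. We expand $e^{iu\hat y}\hat s_+e^{-iu\hat y}$ in $u$, using $\mathcal Ls_+=is_3(1+2ks_+)$. Each commutator costs a factor $1/N$. Taylor's formula at first and at second order gives

$$
\|\hat s_+\Psi_u\|\le C\Big(\sqrt\eta+\frac{|u|}N\Big),\qquad \hat s_+\Psi_u=\frac{2iu}N\Psi_u+O\Big(\sqrt\eta+\frac{1+u^2}{N^2}\Big).
$$

As in the Stein-Tikhomirov method [21], we derive a differential equation for the characteristic function $\varphi(u)=\langle\Psi_u,\Psi_0\rangle$:

$$
\varphi'=-\tfrac i2\langle\hat s_+\Psi_u,\Psi_0\rangle+O(\sqrt\eta)=-\frac uN\varphi+O\Big(\sqrt\eta+\frac{1+u^2}{N^2}\Big).
$$

Because $\int_0^{|u|}e^{-(u^2-v^2)/2N}(v/N)\,dv\le1$, its solution satisfies $\varphi=e^{-u^2/2N}+O(|u|(\sqrt\eta+1/N))$.

Let $\mathbf n=(0,0,1)$. Any smooth $B$ can be written as $B(\mathbf n)+s_-B_-+B_+s_++B_3(s_3-1)$ with smooth coefficients. By (A.3) and the preceding bounds,

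$$
\langle e^{iu\hat y}\hat B\rangle_0=B(\mathbf n)\,e^{-u^2/2N}+O\big((1+|u|)(\sqrt\eta+N^{-1})\big). \tag{A.5}
$$

**Propagation.** The flow of $\mathcal L$ conserves $e$ and $c=|\mathbf s|^2$, and its orbit through $\mathbf n$ is (9). On this orbit $|\nabla e\times\mathbf s|^2=1-s_1^2$ and $|s_1|\le\min(k,1/k)<1$, so $\nabla e$ and $\nabla c$ are independent. A tube around the orbit thus has smooth coordinates $(e,c,\theta)$ with $\mathcal L=\Omega(e,c)\partial_\theta$ and $\theta(\mathbf n)=0$. By compactness, the bounds on these coordinates are uniform in the allowed $k$, including $k=0$.

Extend $\Omega$ smoothly to all $(e,c)$ and write

$$
\Omega=\Omega_0+\Omega_1(e-k)+\Omega_2\,(e-k)^2+\Omega_3\,(c-1),
$$

with constants $\Omega_0,\Omega_1$ and smooth functions $\Omega_2,\Omega_3$.

Suppose $\mathcal LB=ij\Omega B$ for an integer $j$. For $0\le\tau'\le\tau$ put $\hat T=\exp[ij(\tau-\tau')(\Omega_0+\Omega_1\hat y)]$. By (A.3),

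$$
\frac{d}{d\tau'}\langle\hat T\hat B\rangle_{\tau'}=ij\Big\langle\hat y\,\hat T\,\widehat{\Omega_2B}\,\hat y+\hat T\,\widehat{\Omega_3B}\,(\hat{\mathbf s}^2-1)\Big\rangle_{\tau'}+i\langle[\hat R,\hat T\hat B]\rangle_{\tau'}+O(N^{-1}).
$$

By (A.1)–(A.4), the right side is $O(N^{-1}+(1+\tau)\sqrt\eta)$. We integrate and apply (A.5) with $u=j\Omega_1\tau$, which gives

$$
\langle\hat B\rangle_\tau=B(\mathbf n)\,e^{ij\Omega_0\tau-j^2\Omega_1^2\tau^2/2N}+O(\mathcal E). \tag{A.6}
$$

The constant is at most a polynomial in $|j|$ times a fixed $C^m$ norm of $B$.

Choose a smooth real function $\zeta$ that depends only on $(e,c)$ in the tube, vanishes near the orbit, and equals one near the boundary of the tube and outside it. Then $\mathcal L\zeta=0$, and (A.6) with $B=\zeta^2$ and $j=0$ gives $\|\hat\zeta\Psi\|^2=O(\mathcal E)$. For any smooth $A$ it follows that

$$
\langle\widehat{\zeta^2A}\rangle_\tau=\langle\hat\zeta\hat A\hat\zeta\rangle_\tau+O(N^{-1})=O(\mathcal E).
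$$

Expand $(1-\zeta^2)A$ in a Fourier series in $\theta$. The $j$th term satisfies $\mathcal LB=ij\Omega B$, and its derivatives decay faster than any power of $|j|$. Summing (A.6) over $j$ gives

$$
\langle\hat A\rangle_\tau=[A]_\tau+O(\mathcal E),\qquad \omega=\Omega_0,\quad\Gamma=|\Omega_1|/\Omega_0. \tag{A.7}
$$

**The frequency.** On the unit sphere, $\dot s_3^2=1-s_3^2-(ks_3^2-e)^2$. The solution is proportional to $\mathrm{cn}(\lambda\tau)$ with squared modulus $m$, where

$$
\lambda^4=1+4k^2-4ke,\qquad m=\frac12+\frac{2ke-1}{2\lambda^2}.
$$

At $e=k$ we have $\lambda=1$, $m=k^2$, $\partial_e\lambda=-k$ and $\partial_em=2k^3$. The frequency is $\pi\lambda/[2\mathsf K(\sqrt m)]$ for $m<1$ and $\pi\lambda\sqrt m/\mathsf K(1/\sqrt m)$ for $m>1$. Its logarithmic derivative in $e$ is $-kJ(k)$ in the first case and $k[J(1/k)-1]$ in the second. This confirms (10).

**The observables.** By (A.1), $\varrho=\frac12(P+\langle\hat{\mathbf s}\rangle\cdot\hat{\boldsymbol\sigma})+O(\sqrt\eta)$ in trace norm. Also $P\mathbf 1_{x<0}P=\frac12(P+\mu\hat\sigma_3)$. With (A.7), these give the formulas for $f$ and $p_L$.

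For the variance write

$$
\frac{\hat X}N=-x_{01}\hat s_3+Y,\qquad Y=\frac1N\sum_j(x_jQ_j+Q_jx_jP_j).
$$

The form bound and (A.1) imply $\|xP\|^2\le2L^2$ and $\|x_jQ_j\Psi\|^2\le2L^2\eta$. For $i\ne j$,

$$
|\langle Q_ix_iP_i\Psi,Q_jx_jP_j\Psi\rangle|\le2L^2\|Q_j\Psi\|\,\|Q_i\Psi\|\le2L^2\eta .
$$

Hence $\|Y\Psi\|^2\le CL^2(\eta+1/N)$, and $|\langle\Phi,Y\Psi\rangle|\le CL\sqrt\eta$ for $\Phi\in\mathcal B$. Taking $\Phi=\Psi$ and $\Phi=\hat s_3\Psi$, we find

$$
N^{-2}\Delta_{\hat X}^2=x_{01}^2\big(\langle\hat s_3^2\rangle-\langle\hat s_3\rangle^2\big)+O\big(L^2(\sqrt\eta+N^{-1})\big).
$$

Equation (A.7) completes the proof. ∎

## Appendix B. Distant harmonic wells

Consider (2) as $l\to\infty$. Let $\hat h_\pm$ be the unit-frequency oscillators centred at $\mp l/2$, with ground states $\psi_\pm$. Their Gaussian decay gives $\|(\hat h-\frac12)\psi_\pm\|=O(e^{-cl^2})$.

We apply the IMS localization formula [22] with cutoffs that equal one within $l/8$ of each minimum and vanish beyond $l/4$. It bounds $\hat h$ from below by $\frac32-O(l^{-2})$ minus an operator of rank two. Hence $E_2\ge\frac32-O(l^{-2})$.

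The spectral theorem and parity now give $E_{0,1}=\frac12+O(e^{-cl^2})$ and $\|\phi_{L,R}-\psi_\pm\|=O(e^{-cl^2})$. Since $2q=\phi_R^2-\phi_L^2$, we get $\mu=1-O(e^{-cl^2})$, and the density of $\xi-l/2$ converges in $L^1$ to $\pi^{-1/2}e^{-x^2}$. A convergent sequence of log-concave densities has uniformly exponential tails, so all moments converge. This is the input used in (8). The inequality $x^2\le4V+l^2$ gives $L=O(l)$.

Following Ref. [10], let $\Psi_0$ be the ground state of the interacting bosons in the left oscillator $\hat h_+$. The trial state $\psi_+^{\otimes N}$ and the bounds $0\le w\le1$ give $\mathrm{Tr}[\hat h_+\varrho(0)]\le\frac12+\frac\Lambda2$. The unit gap of $\hat h_+$ then implies $1-\langle\psi_+|\varrho(0)|\psi_+\rangle\le\Lambda/2$. Finally, $\hat h\le\hat h_+$ and $\Lambda\le g\,\Delta E=O(e^{-cl^2})$. Therefore $\eta=O(e^{-cl^2})$, uniformly in $N$ and $D$.
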